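# Nonsymmetric elliptic Koornwinder functions and duality

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The values of the normalized Koornwinder polynomials [Ko] on a certain grid are symmetric under exchange of the degree and the point of evaluation. This duality was conjectured by Macdonald, proved for a subfamily by van Diejen [D], and proved in general by Sahi [S1]. Sahi's theorem covers both the symmetric polynomials $P_\lambda$ and the nonsymmetric polynomials $E_\alpha$, $\alpha\in\mathbb Z^n$.

The symmetric half of the theorem has since been lifted to elliptic curves. Extending the one-variable functions of Spiridonov and Zhedanov [SZ], [Sp], Rains [R1], [R2] constructed biorthogonal abelian functions $\widetilde R_\lambda$ which degenerate to the $P_\lambda$, and proved duality for them.

As far as we know, the nonsymmetric half has had no such extension, and the usual routes to it are unavailable. Sahi uses an involution of the double affine Hecke algebra, but its elliptic counterpart in [R3] is constructed only on the spherical algebra. Rains uses a binomial formula of Okounkov's type [O], but a nonsymmetric formula of this type was left open in [DKS] even for the polynomials $E_\alpha$.

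In this paper we construct nonsymmetric elliptic functions $\mathcal E_\alpha(x;\eta)$ for all $n$ and all $\alpha\in\mathbb Z^n$. They depend on all of Rains' parameters and on $n$ further parameters $\eta_j$. Our main result, Theorem 5.2, is the duality
$$\mathcal E_\alpha(\overline\beta(a);\eta)=\mathcal E^*_\beta(\overline\alpha(a^*);\eta^*),\qquad \alpha,\beta\in\mathbb Z^n.$$
Sahi's duality is a limit of this identity, and Rains' duality is its symmetrization. We also prove the evaluation formula, biorthogonality, and the norm formula, whose polynomial versions may be found in [St]. In the limit we obtain a binomial formula for the $E_\alpha$.

Section 2 fixes notation. In Section 3 we construct nonsymmetric interpolation functions; the key step is a hidden reflection symmetry, Theorem 3.3. Section 4 defines the $\mathcal E_\alpha$ by intertwiners, and Section 5 proves the binomial formula and duality. The last three sections treat symmetrization, biorthogonality and the Koornwinder limit.

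Several ideas come from earlier work. Creation by intertwiners follows [S1]. The passage from a binomial formula to duality follows [O] and [R2]. Symmetric elliptic interpolation functions are due to Rains [R2] and to Coskun and Gustafson [CG]. Nonsymmetric interpolation polynomials of type $A$ are due to Knop and Sahi; see [K], [S2]. We use the elliptic $R$-operator of [SU], which was combined with reflection equations in [KH]. Our boundary factors have the form of the diagonal boundary weights for face models [BPO]. Reading one recursion in either of two sets of variables recalls the treatment of elliptic Schubert classes in [RW].

We do not construct elliptic analogs of Sahi's involution or of the commuting operators $Y_i$. The proof of duality needs neither.

## 2. Preliminaries

All variables and parameters are additive, and $e(z)=\exp(2\pi\sqrt{-1}\,z)$. A sign $\pm$ inside a bracket or a gamma function indicates the product over both signs.

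2.1. *Theta functions.* Let $\operatorname{Im}\tau>0$, $p=e(\tau)$, $L=\mathbb Z+\mathbb Z\tau$, and
$$[z]=e(-z/2)\prod_{j\ge0}(1-p^je(z))(1-p^{j+1}e(-z)),\qquad \phi(y,z)=\frac{[y+z]}{[y][z]}.$$
The function $[z]$ is odd and entire, with simple zeros on $L$. It satisfies $[z+1]=-[z]$ and $[z+\tau]=-e(-z-\tau/2)[z]$.

We write $f\sim g$ if $f$ and $g$ have the same multipliers under $L$, and we use the following standard facts. The multipliers of $\prod_{j=1}^l[z-z_j]$ depend only on $l$ and $\sum z_j$. For $l\geq1$, the entire functions with these multipliers form a space of dimension $l$, and a nonzero one has $l$ zeros modulo $L$, with sum $\sum z_j$. An entire function is zero if it is $\sim[z]^{-2}$, or $\sim[z+y]/[z]$ with $y\notin L$.

If $F\sim[z]^{2l}$, then $F(z)-F(-z)$ vanishes at each point of $\frac12L$ where $F$ is regular. Let $f(z)=\prod_{j=1}^4[z-z_j]$. Since $[2z]\sim[z]^4$, we get
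$$f(z)-f(-z)=\text{const}\cdot[2z]\qquad\text{if }\textstyle\sum z_j=0.\tag{1}$$
Suppose instead that $\sum z_j=y_++y_-$ with $y_\pm$ generic, and put $g(z)=f(z)/([2z][z-y_+][z-y_-])$. Then
$$g(z)+g(-z)=\frac1{[y_+-y_-]}\left(\frac{f(y_+)}{[z\pm y_+]}-\frac{f(y_-)}{[z\pm y_-]}\right).\tag{2}$$
Indeed, the difference of the two sides is even, is regular at $y_+$, at $y_-$ and on $\frac12L$, and is $\sim[z]^{-2}$.

2.2. *Parameters.* We fix complex numbers $q,t,a,b,c,d,u,v$ with
$$a+b+c+d+u+v+(2n-2)t=q.\tag{3}$$
We take them generic; in particular $1,\tau,q,t,a,b,c,d,u$ are linearly independent over $\mathbb Q$. Our identities extend to other values by meromorphic continuation. The vector $\eta\in\mathbb C^n$ is a free variable.

There are two commuting involutions on these data, both fixing $\tau,q,t$. With $\delta=(b+c+d-a-q)/2$, the first is
$$(a,b,c,d,u,v)^*=(a+\delta,\,b-\delta,\,c-\delta,\,d-\delta,\,u+\delta,\,v+\delta),\qquad \eta_j^*=a+b+\tfrac{v-u}2-\eta_j .$$
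Note that $a^*=(a+b+c+d-q)/2=-(u+v)/2-(n-1)t$. The second involution, written with a prime, exchanges $u$ and $v$ and has $\eta'_j=a+b-\eta_j$. A star or prime on any object means that it is formed with the transformed parameters.

2.3. *The affine Weyl group.* The group $W=\langle s_0,\dots,s_n\rangle$ of type $\widetilde C_n$ acts on points $x\in\mathbb C^n$ and on indices $\alpha\in\mathbb Z^n$. For $0<i<n$, $s_i$ exchanges the entries $i$ and $i+1$, while $s_n$ negates the last entry. Finally $s_0$ acts by $x_1\mapsto q-x_1$ and $\alpha_1\mapsto-1-\alpha_1$. We put
$$x^{(0)}=q/2-x_1,\qquad x^{(n)}=x_n,$$
so that $s_i$ negates $x^{(i)}$ for $i=0,n$.

Let $W_0=\langle s_1,\dots,s_n\rangle$, let $\alpha^+$ be the partition in $W_0\alpha$, and let $w_\alpha\in W_0$ be the shortest element with $w_\alpha\alpha^+=\alpha$. The *rank* of an entry of $\alpha$ is the position in $\alpha^+$ from which $w_\alpha$ brings it. For generic $y\in\mathbb C$, the *$y$-grid* consists of the points
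$$\overline\alpha(y)=-q\alpha-w_\alpha\big(y+(n-1)t,\dots,y+t,y\big).$$

We use the following facts; see [S1, proof of Theorem 5.3].

- If $s_i\alpha\ne\alpha$, then $\overline{s_i\alpha}=s_i\overline\alpha$.
- If $s_i\alpha=\alpha$, then $\overline\alpha_i-\overline\alpha_{i+1}=-t$ for $i<n$, and $\overline\alpha_n=-y$ for $i=n$.
- The reflection $s_0$ preserves ranks. If $\alpha_1\ge0$, it adds one box to $\alpha^+$, in the row given by the rank of $\alpha_1$.

We give $\mathbb Z^n=W/W_0$ the Bruhat order. Every index is reached from $0$ by steps $\beta<s_i\beta$, and $\beta<s_0\beta$ means $\beta_1\ge0$. If $\alpha\le\beta<s_i\beta$, then $s_i\alpha\le s_i\beta$.

To two lists of parameters $(A_1,A_2)$ and $(B_1,B_2,\dots)$ we attach the functions
$$\mathsf c_0=\frac{\prod_j[B_j-x_1]}{[q-2x_1]},\qquad \mathsf c_i=\phi(t,x_i-x_{i+1})\quad(0<i<n),\qquad \mathsf c_n=\frac{[A_1+x_n][A_2+x_n]}{[2x_n]}.\tag{4}$$
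The associated *weight* is the function $\mathsf w$ on $\mathbb Z^n$ such that $\mathsf w(0)=1$ and $\mathsf w(\alpha)\mathsf c_i(\overline\alpha(A_1))$ is invariant under $\alpha\mapsto s_i\alpha$ for every $i$. Explicitly, $\mathsf w(\alpha)$ is the product of $\mathsf c_i(\overline\beta)/\mathsf c_i(s_i\overline\beta)$ over the steps $\beta<s_i\beta$ of a chain from $0$ to $\alpha$. This is a product over the inversions of a minimal coset representative, so it is independent of the chain.

2.4. *The Shibukawa–Ueno operator.* For $0<i<n$ put
$$R_i(z)=\phi(t,x_i-x_{i+1})\,s_i+\phi(z,x_{i+1}-x_i).$$
These operators satisfy
$$\begin{gathered}R_i(y)R_{i+1}(y+z)R_i(z)=R_{i+1}(z)R_i(y+z)R_{i+1}(y),\\ R_i(-z)R_i(z)=\phi(t,z)\phi(t,-z).\end{gathered}\tag{5}$$
The first relation is the Yang–Baxter equation of [SU] in braid form; see also [FP]. The second holds because $\phi(y,z)\phi(y,-z)$ is a constant multiple of $\wp(y)-\wp(z)$. Note that $R_i(-t)$ kills $s_i$-invariant functions, and that the residue of $R_i(z)$ at $z=0$ is a scalar.

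2.5. *Rains' functions.* Put $\Pi_m(x)=\prod_{j=1}^n\prod_{l=1}^m[u-lq\pm x_j]$. For a partition $\lambda$ with $\lambda_1=m$, let $\mathcal S_\lambda$ be the space of $W_0$-invariant, $L^n$-periodic functions $f$ such that $\Pi_mf$ is entire and vanishes at $(u-q\mu_j+(j-1)t)_{j=1}^n$ for every partition $\mu\subset m^n$ with $\mu\not\subset\lambda$.

Let
$$\Gamma(z)=\prod_{j,l\ge0}\frac{1-e((j+1)\tau+(l+1)q-z)}{1-e(j\tau+lq+z)},$$
so that $\Gamma(z+q)=e(z/2)[z]\Gamma(z)$, and let
$$\Delta^+(x)=\prod_{i<j}\frac{\Gamma(t\pm x_i\pm x_j)}{\Gamma(\pm x_i\pm x_j)}\prod_j\frac{\prod_{y\in\{a,b,c,d,u,v+\tau\}}\Gamma(y\pm x_j)}{\Gamma(\pm2x_j)}.$$
Integrals are taken over $(\mathbb R/\mathbb Z)^n$. Whenever they occur, we assume that
$$0<\operatorname{Im}q<\operatorname{Im}y\qquad\text{for } y=t,\ a,\ b,\ c,\ d,\ u-mq,\ v+\tau-mq,\tag{6}$$
with $m$ large enough for the finitely many functions involved. For each $m$ this defines a nonempty open set of parameters ($\tau$ included). Elsewhere the integrals are understood by analytic continuation.

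We need the following properties of Rains' functions ([R1, Theorem 8.4], [R2, §§3, 5]; see also [BR]):

- The $\widetilde R_\mu$ with $\mu\subset\lambda$ form a basis of $\mathcal S_\lambda$.
- We have $\widetilde R_\lambda(\overline0(a))=1$.
- The integral $\int\widetilde R_\lambda\widetilde R'_\mu\Delta^+$ is nonzero exactly when $\lambda=\mu$.

These properties are not used in the proof of duality.

## 3. Interpolation functions

Put
$$k=\tfrac12(a+u+(n-1)t),\qquad r=a-k.$$
In this section $\zeta$ denotes $\overline\alpha(r)$. Call $z\in\mathbb C^n$ *regular* if $z_j+z_l$ and $z_j-z_l$ lie outside $L+q\mathbb Z$ for all $j\ne l$. For such $z$, define operators on meromorphic functions of $x$ by
$$S_i(z)=R_i(z_i-z_{i+1})\quad(0<i<n),\qquad S_i(z)=\frac{[k-x^{(i)}+z^{(i)}]}{[k-x^{(i)}-z^{(i)}]}\quad(i=0,n).$$
The *flip* $x_j\mapsto q/2-x_{n+1-j}$, applied to both $x$ and $z$, exchanges $S_i$ and $S_{n-i}$.

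3.1. LEMMA. *For a reduced word $w=s_{i_l}\cdots s_{i_1}$, the operator*
$$S_w(z)=S_{i_l}(s_{i_{l-1}}\cdots s_{i_1}z)\cdots S_{i_2}(s_{i_1}z)S_{i_1}(z)$$
*depends only on $w$.*

*Proof.* By (5) and the flip, only the braid relation for $s_{n-1},s_n$ needs checking, and we may take $n=2$. Put
$$y_i=k-x_i,\qquad y=y_1-y_2,\qquad z_\pm=z_1\pm z_2,\qquad k_{ij}=[y_i+z_j]/[y_i-z_j].$$
The relation reads
$$k_{22}R_1(z_+)k_{21}R_1(z_-)=R_1(z_-)k_{21}R_1(z_+)k_{22}.$$
On expanding, the coefficients of the identity agree term by term. The coefficients of $s_1$ agree provided that
$$k_{22}\big(k_{11}\phi(z_-,-y)+k_{21}\phi(z_+,y)\big)=k_{12}\big(k_{11}\phi(z_+,-y)+k_{21}\phi(z_-,y)\big).$$

As functions of $y_1$, all four terms are $\sim[y_1+z_+]/[y_1]$. The poles at $y_1=y_2$ cancel on each side. At $y_1=z_1$, the factor multiplying $k_{11}$ equals $[y_2+z_2]/([z_-][y_2-z_1])$ on both sides. At $y_1=z_2$, the two terms in the right parenthesis are $\mp[y_2+z_1]/([z_-][y_2-z_2])$. So the difference of the two sides is entire, and hence zero. □

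3.2. PROPOSITION. *There are unique meromorphic functions $G_\alpha(x)$, $\alpha\in\mathbb Z^n$, such that $G_0=1$ and*
$$S_i(\zeta)G_\alpha=\phi(t,\zeta_i-\zeta_{i+1})\,G_{s_i\alpha}\qquad(0<i<n),\tag{7}$$
$$S_i(\zeta)G_\alpha=G_{s_i\alpha}\qquad(i=0,n;\ s_i\alpha\ne\alpha).\tag{8}$$
*Moreover, $G_\alpha\sim\prod_j[x_j+\zeta_j+r+(n-j)t]/[x_j]$.*

*Proof.* Let $w\in W$ be the shortest element taking $0$ to $\alpha$, and define $G_\alpha$ by applying (7) and (8) along a reduced word for $w$. The scalar factors form a product over the inversions of $w$, so by Lemma 3.1 the result is independent of the word. The relations now hold for $s_i\alpha>\alpha$. They hold for $s_i\alpha<\alpha$ by (5), and because $S_i(s_iz)S_i(z)=1$ for $i=0,n$.

If $s_i\alpha=\alpha$ with $0<i<n$, then $s_iw=ws_j$ for some $0<j<n$, and this element is longer than $w$. Since $S_j(\overline0(r))1=R_j(-t)1=0$, both sides of (7) vanish.

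The multipliers follow by induction. In particular, each of the two terms of $R_i(\zeta_i-\zeta_{i+1})G_\alpha$ has the multipliers claimed for $G_{s_i\alpha}$ when $s_i\alpha\neq\alpha$. □

Put $a_0=u-q/2$ and $a_n=a$, so that $a_i=k-\overline0(r)^{(i)}$. For $i=0,n$ define $H^i_\alpha$ by
$$G_\alpha=\frac{[k-x^{(i)}-\zeta^{(i)}]}{[a_i-x^{(i)}]}\,H^i_\alpha.\tag{9}$$
Then (8) says that $H^i_{s_i\alpha}=H^i_\alpha$. Although $s_0$ and $s_n$ never act on $x$ in the recursion, the same symmetry holds in $x$.

3.3. THEOREM. *For $i=0,n$ we have $H^i_\alpha(s_ix)=H^i_\alpha(x)$.*

*Proof.* For regular $z$, let $V(z)$ be the common kernel of the operators
$$D_j(z)=(1-s_n)\,[k+x_n-z_j]\,R_{n-1}(z_j-z_n)\cdots R_j(z_j-z_{j+1}),\qquad1\le j\le n.$$
We claim that
$$S_i(z)V(z)\subset V(s_iz),\qquad0\le i\le n.\tag{10}$$

Grant this for the moment. If $z_j-z_{j+1}=-t$ for all $j$, then the symmetric function $\prod_j[k-z_n-x_j]$ lies in $V(z)$. Multiplication by it commutes with every $S_i$. Starting from $z=\overline0(r)$, we conclude that $G_\alpha\prod_j[a-x_j]\in V(\zeta)$. The condition $D_n=0$ is then the theorem for $i=n$. The flip preserves the hypothesis on $z$, so it gives the case $i=0$.

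It remains to prove (10).

*The case $0<i<n$.* The operators $R_1,\dots,R_{n-2}$ commute with $D_n$. Hence $V(z)$ is also the common kernel of the operators $D_n(wz)S_w(z)$, where $w$ ranges over all permutations. By (5), $S_w(s_iz)S_i(z)$ is a scalar multiple of $S_{ws_i}(z)$, and (10) follows.

*The case $i=n$.* Let $f\in V(z)$. Since $D_n(z)f=0$, we have $f=[k-x_n-z_n]g$ with $g$ even in $x_n$. Applying $S_n(z)$ replaces $z_n$ by $-z_n$ and keeps $g$ fixed. So it suffices to show that for fixed $g$ and $j<n$, the quotient $D_j(z)f/[k-x_{n-1}-z_n]$ is independent of $z_n$.

Put $g_1=R_{n-2}(z_j-z_{n-1})\cdots R_j(z_j-z_{j+1})g$, which is even in $x_n$. The quotient equals
$$(1-s_n)\Big([k+x_n-z_j]\,\phi(t,x_{n-1}-x_n)\,s_{n-1}g_1\Big)+g_1\cdot(1-s_n)\frac{[k+x_n-z_j][k-x_n-z_n]\,\phi(z_j-z_n,x_n-x_{n-1})}{[k-x_{n-1}-z_n]}.$$
The first term does not involve $z_n$, and the second is elliptic in $z_n$. Its residue at $z_n=z_j$ vanishes, because $[k-z_j\pm x_n]$ is even in $x_n$. Thus it has at most one simple pole modulo $L$, and so it is constant.

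*The case $i=0$.* Write $f\in V(z)$ as $g/[k+x_1-z_1]$. Applying $S_0(z)$ replaces $z_1$ by $q-z_1$ and keeps $g$ fixed. For $j\ge2$, the operator $D_j$ involves neither $x_1$ nor $z_1$, so
$$D_j(z)\big(\psi(x_1)g\big)=0\quad\text{for every }\psi\text{ and every } j\geq 2.\tag{11}$$
It therefore suffices to show that $D_1(z)(g/[k+x_1-z_1])$ is independent of $z_1$ for fixed $g$. Expand
$$D_1(z)\big(\psi(x_1)g\big)=\sum_y\psi(y)F_y,\qquad y\in\{x_1,\dots,x_n,-x_n\},$$
where the $F_y$ do not depend on $\psi$.

We first find the multipliers of $F_y$ in $z_1$. A term of $R_{n-1}\cdots R_1(\psi g)$ is specified by a sequence $y_n=x_n,\,y_{n-1},\dots,y_1$. At step $l$, either $R_l$ contributes $s_l$ and $y_l=y_{l+1}$, or it contributes $\phi(z_1-z_{l+1},y_{l+1}-y_l)$ and $y_l=x_l$. The term contains $\psi(y_1)$. The differences $y_{l+1}-y_l$ telescope to $x_n-y_1$. Taking account of the factor $[k+x_n-z_1]$, we get $F_y\sim[k+y-z_1]$ in $z_1$.

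The only possible poles in $z_1$ are simple ones on $z_j+L$, $j\ge2$. The residue of $D_1(z)(\psi g)$ at $z_1=z_j$ is a multiple of
$$D_j(z)\,R_{j-2}(z_j-z_{j-1})\cdots R_1(z_j-z_2)(\psi g).$$
These $R$-operators commute with $D_j(z)$, so the residue vanishes by (11). Since $\psi$ is arbitrary, each $F_y$ is entire in $z_1$. Hence $F_y/[k+y-z_1]$ is independent of $z_1$. Taking $\psi(y)=1/[k+y-z_1]$ completes the proof. □

Let $\Lambda_m=\{-m,\dots,m\}^n$. For $m\geq1$ put
$$\gamma_0=[u-mq-x_1],\qquad\gamma_n=1/[a-x_n].$$
Then $\Pi_m/[a_i-x^{(i)}]$ is $\gamma_i$ times an $s_i$-invariant function. By Theorem 3.3,
$$\Pi_mG_\alpha=[k-x^{(i)}-\zeta^{(i)}]\,\gamma_i\,\widetilde H,\qquad i=0,n,\tag{12}$$
where $\widetilde H$ is $s_i$-invariant and is the same for $\alpha$ and $s_i\alpha$.

3.4. PROPOSITION. *For $\alpha\in\Lambda_m$ the function $\Pi_mG_\alpha$ is entire. If also $s_i\alpha\in\Lambda_m$, then $\widetilde H$ in (12) is entire. If $i=n$ and $\alpha_n\ne0$, it is divisible by $[a\pm x_n]$.*

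*Proof.* Suppose that $\Pi_mG_\alpha$ is entire and $s_i\alpha\in\Lambda_m$. Modulo $L$, the function $\widetilde H$ can have poles only at $x^{(i)}=k-\zeta^{(i)}$ and, if $i=0$, at $x^{(0)}=(m+\frac12)q-u$. Its polar set is stable under $x^{(i)}\mapsto-x^{(i)}$. Neither value lies in $\frac12L$. For $i=0$ their sum is $\zeta_1+mq+r+(n-1)t$, which is not in $L$ because $\alpha_1\ne m$. So $\widetilde H$ is entire.

If $i=n$ and $\alpha_n\neq0$, then $[k-a-\zeta_n]\ne0$. Hence $\widetilde H$ vanishes on $x_n\in a+L$, and by symmetry on $x_n\in-a+L$. It follows from (12) that $\Pi_mG_{s_i\alpha}$ is entire for $i=0,n$.

For $0<i<n$ we use (7). The poles at $x_i=x_{i+1}$ cancel, and by quasi-periodicity so do their translates. A chain from $0$ to $\alpha$ stays in $\Lambda_m$, so the proposition follows by induction. □

3.5. THEOREM. (a) *We have $G_\alpha(\overline\beta(a))=0$ unless $\alpha\le\beta$ and $\alpha^+\subset\beta^+$. Moreover $G_\alpha(\overline\alpha(a))\ne0$.*

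(b) *For $\alpha,\beta\in\Lambda_m$, the function $\Pi_mG_\alpha$ vanishes at $\overline\beta(r-k)$ unless $\beta^+\subset\alpha^+$.*

*Proof.* Let $M(\alpha,\beta)$ be the value of $\Pi_mG_\alpha$ at $x=\overline\beta(r+k)$ in case (a), with $m$ large, and at $x=\overline\beta(r-k)$ in case (b). We first prove the following.

(∗) *Suppose that $\alpha,\beta,s_i\alpha,s_i\beta\in\Lambda_m$ and $M(\alpha,\beta)=0$. Then $M(s_i\alpha,\beta)$ and $M(\alpha,s_i\beta)$ are both zero or both nonzero. If they are nonzero and $i=0$, then the first entries of $s_0\alpha$ and $\beta$ have the same value and the same rank.*

For $0<i<n$, relation (7) gives
$$\phi(t,x_i-x_{i+1})M(\alpha,s_i\beta)=\phi(t,\zeta_i-\zeta_{i+1})M(s_i\alpha,\beta).$$
A coefficient vanishes only when $s_i$ fixes the corresponding index, so (∗) follows.

For $i=0,n$, the factor $\gamma_i$ is finite and nonzero at the points concerned. If $\widetilde H(x)=0$, all the values vanish. Otherwise $k-x^{(i)}-\zeta^{(i)}\in L$, which by genericity forces $\overline\beta(r)^{(i)}=-\zeta^{(i)}$. Then $s_i$ moves both indices, and the brackets in (12) for the other two values are nonzero multiples of $[2\zeta^{(i)}]$ and $[2x^{(i)}]$. This proves (∗).

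(a) At $x=\overline0(a)$, relation (7) says that $M(\alpha,0)$ is invariant under permutations of $\alpha$. It vanishes for $\alpha_n\ne0$ by Proposition 3.4. This settles the case $\beta=0$.

Assume the assertion for $\beta$, and let $s_i\beta>\beta$ and $M(\alpha,s_i\beta)\ne0$. If $M(\alpha,\beta)\neq0$, we are done. Otherwise (∗) gives $s_i\alpha\le\beta$ and $(s_i\alpha)^+\subset\beta^+$. Hence $\alpha\le s_i\beta$. Also $\alpha^+\subset(s_i\beta)^+$: for $i\neq 0$ the partitions do not change, and for $i=0$ both gain a box in the same row.

Finally, $M(s_i\beta,\beta)=0$ and $M(\beta,\beta)\ne0$. So (∗) gives $M(s_i\beta,s_i\beta)\ne0$.

(b) We use induction on $\alpha$. If $\beta\ne0$ and $\beta_j$ has rank one, then $x_j=\pm(u-|\beta_j|q)$, so $M(0,\beta)=0$.

Now let $s_i\alpha>\alpha$ lie in $\Lambda_m$, and suppose $M(s_i\alpha,\beta)\neq0$. If $s_i\beta\notin\Lambda_m$, then $i=0$ and $\beta_1=m$, so $\gamma_0(x)=0$, contradicting (12). Hence (∗) applies, and we conclude as in (a) with the roles of $\alpha$ and $\beta$ exchanged. □

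*Definition.* Put
$$\Theta_\eta(x)=\prod_j[x_j+\eta_j+(n-j)t],\qquad \mathcal G_\alpha(x;\eta)=G_\alpha(x)\prod_j[x_j+\eta_j-r-\zeta_j].$$
Let $\mathcal R_m(\eta)$ be the space of functions $f\sim\Theta_\eta$ such that $\Pi_mf$ is entire, and let $\mathcal R(\eta)=\bigcup_m\mathcal R_m(\eta)$.

Thus $\mathcal G_0=\Theta_\eta$ and $\dim\mathcal R_m(\eta)=(2m+1)^n$. Propositions 3.2 and 3.4 and Theorem 3.5(a) give:

3.6. COROLLARY. *For generic $\eta$, the $\mathcal G_\alpha$ with $\alpha\in\Lambda_m$ form a basis of $\mathcal R_m(\eta)$. An element of $\mathcal R(\eta)$ is determined by its values on the $a$-grid.*

3.7. LEMMA. *For $0<i<n$ and $h=\eta_i-\eta_{i+1}$,*
$$R_i(h)\mathcal G_\alpha(x;\eta)=\phi(t,\zeta_i-\zeta_{i+1})\,\mathcal G_{s_i\alpha}(x;s_i\eta)+\phi(h,\zeta_{i+1}-\zeta_i)\,\mathcal G_\alpha(x;s_i\eta).$$
*In particular,*
$$R_i(h)\Theta_\eta=\phi(h,t)\,\Theta_{s_i\eta}.\tag{13}$$

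*Proof.* Take $i=1$ to simplify notation, and put $y_j=\eta_j-r$. The terms containing $s_1G_\alpha$ and $G_{s_1\alpha}$ carry the same factor $[y_1+x_2-\zeta_1][y_2+x_1-\zeta_2]$. By (7), the assertion therefore reduces to
$$\begin{aligned}\phi(\zeta_1-\zeta_2,x_2-x_1)[y_1+x_2-\zeta_1][y_2+x_1-\zeta_2]={}&\phi(h,x_2-x_1)[y_1+x_1-\zeta_1][y_2+x_2-\zeta_2]\\&-\phi(h,\zeta_2-\zeta_1)[y_2+x_1-\zeta_1][y_1+x_2-\zeta_2].\end{aligned}$$
Put $y_1=y_2+h$. All three terms are then theta functions of order two in $y_2$, with the same multipliers. The identity holds at $y_1=\zeta_1-x_1$ and at $y_2=\zeta_1-x_1$. These two points are in general position, so it holds identically. □

## 4. Intertwiners

With $y=\eta_1+u+(n-1)t$, define
$$\begin{aligned}\theta_0^+&=\frac{[x_1-c][x_1+y+c-q]}{[x_1+u-q]},&\qquad\theta_0^-&=\frac{[x_1-d][x_1+y+d-q]}{[x_1+u-q]},\\ \theta_n^+&=[x_n+\eta_n],&\theta_n^-&=[x_n+a][x_n+b][x_n+\eta_n-a-b].\end{aligned}$$
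Put $\Omega_i=\theta_i^+\,s_i(\theta_i^-)-\theta_i^-\,s_i(\theta_i^+)$. Using (1) and evaluating at $x_1=q-c$ and at $x_n=-a$, we find
$$\Omega_0=\frac{[2x_1-q][c-d][y][y+c+d-q]}{[x_1+u-q][u-x_1]},\qquad\Omega_n=-[2x_n][a+b][\eta_n-a][\eta_n-b].$$
So for generic $\eta$, every meromorphic function is uniquely of the form $\theta_i^+f_++\theta_i^-f_-$ with $f_+$ and $f_-$ invariant under $s_i$.

*Definition.* For $0<i<n$ let $T_i(\eta)=R_i(\eta_i-\eta_{i+1})$ and $\sigma_i\eta=s_i\eta$. For $i=0,n$ let $\sigma_i\eta=\eta$, and let $T_i(\eta)$ be the projection $\theta_i^+f_++\theta_i^-f_-\mapsto\theta_i^+f_+$. Explicitly,
$$T_i(\eta)=\theta_i^+\,\Omega_i^{-1}\big(s_i(\theta_i^-)-\theta_i^-s_i\big).$$

In every case $T_i=A_i(x)+B_i(x)s_i$, where $A_i$ and $B_i$ are regular on the $a$-grid, and $B_i(\overline\alpha(a))=0$ exactly when $s_i\alpha=\alpha$. Thus $T_i$ also acts on functions on the $a$-grid. In the same way, $T_i^*$ acts on functions of $\alpha\in\mathbb Z^n$ through the $a^*$-grid. From now on we write
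$$\xi=\overline\alpha(a^*).$$

4.1. LEMMA. *Let $\mathsf c_i$ be given by (4) for the lists $(a,b)$ and $(c,d,u,v)$. For $i=0,n$, the functions $\theta_i^+\theta_i'^{\,-}/\mathsf c_i$ and $\theta_i^-\theta_i'^{\,+}/\mathsf c_i$ are odd under $s_i$. For every $i$ and all $f,g$, the function*
$$\big(g\cdot T_i(\eta)f-f\cdot T_i'(\sigma_i\eta')g\big)/\mathsf c_i$$
*is odd under $s_i$.*

*Proof.* By (3) we have $y+y'+c+d=q$. Hence
$$\frac{\theta_n^+\theta_n'^{\,-}}{\mathsf c_n}=[2x_n][x_n\pm\eta_n],\qquad\frac{\theta_0^+\theta_0'^{\,-}}{\mathsf c_0}=\frac{[q-2x_1][x_1+y+c-q][x_1-y-c]}{[x_1+u-q][u-x_1][x_1+v-q][v-x_1]}.$$
These are odd, and priming them gives the other two products. The last assertion follows for $i=0,n$ by decomposing $f$ and $g$. For $0<i<n$ the two operators coincide, and the function is $g\,s_i(f)-f\,s_i(g)$. □

*Definition.* The *nonsymmetric elliptic Koornwinder functions* are the meromorphic functions $\mathcal E_\alpha(x;\eta)$, $\alpha\in\mathbb Z^n$, satisfying
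$$\mathcal E_0=\Theta_\eta(x)\prod_j[\eta_j^*-a^*]$$
and
$$T_i(\eta)\,\mathcal E_\alpha(x;\eta)=T_i^*(\sigma_i\eta^*)\,\mathcal E_\alpha(x;\sigma_i\eta),\qquad0\le i\le n.\tag{14}$$
Here $T_i$ acts on $x$, and $T_i^*$ acts on $\alpha$.

If $s_i\alpha\ne\alpha$, then (14) is the creation formula
$$B_i^*(\xi)\,\mathcal E_{s_i\alpha}(x;\sigma_i\eta)=T_i(\eta)\mathcal E_\alpha(x;\eta)-A_i^*(\xi)\,\mathcal E_\alpha(x;\sigma_i\eta).$$
So there is at most one such family. We prove its existence next.

## 5. Duality

Let $\omega$ be the weight associated in 2.3 to the lists
$$(r,\ r-a-b)\qquad\text{and}\qquad(q+r-a-c,\ q+r-a-d).$$
Its values are finite and nonzero. Since $r$, $a+b$, $a+c$ and $a+d$ are fixed by $*$, we have $\omega^*=\omega$.

5.1. THEOREM. *The functions $\mathcal E_\alpha$ exist, and they are given by the binomial formula*
$$\mathcal E_\alpha(x;\eta)=\sum_{\beta\le\alpha,\ \beta^+\subset\alpha^+}\omega(\beta)\,\mathcal G_\beta(x;\eta)\,\mathcal G^*_\beta(\overline\alpha(a^*);\eta^*).\tag{15}$$
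*For generic $\eta$, those with $\alpha\in\Lambda_m$ form a basis of $\mathcal R_m(\eta)$. Moreover, for $i=0,n$,*
$$\mathcal E_\alpha=\theta_i^+(x)\,\theta_i^{*+}(\xi)\,K_\alpha^+(x)+\theta_i^-(x)\,\theta_i^{*-}(\xi)\,K_\alpha^-(x),\tag{16}$$
*where $K^\pm_\alpha=K^\pm_{s_i\alpha}$ is $s_i$-invariant in $x$ and entire in $\eta$, and $\theta_i^\pm K_\alpha^\pm\in\mathcal R(\eta)$.*

*Proof.* Define $\mathcal E_\alpha$ by (15). The value of $\mathcal E_0$ is correct, and the basis property follows from Theorem 3.5(a) and Corollary 3.6. To verify (14), we may by Theorem 3.5(a) sum over any sufficiently large finite $s_i$-stable set of indices $\beta$. Put $\zeta=\overline\beta(r)$.

Let $0<i<n$ and $h=\eta_i-\eta_{i+1}$. Lemma 3.7 converts $R_i(h)$ acting on $x$ into $R_i(h)$ acting on $\zeta$. The latter operator is symmetric for the weight $\omega$, because $\omega(\beta)\phi(t,\zeta_i-\zeta_{i+1})$ is $s_i$-invariant. So the left side of (14) equals
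$$\sum_\beta\omega(\beta)\,\mathcal G_\beta(x;s_i\eta)\cdot R_i^{\zeta}(h)\,\mathcal G_\beta^*(\xi;\eta^*).$$
The entries $i$ and $i+1$ of $s_i\eta^*$ differ by $h$. By the starred Lemma 3.7, the last factor is therefore $R_i^\xi(h)\mathcal G^*_\beta(\xi;s_i\eta^*)$. This gives (14).

Now let $i=0$ or $n$, and put $j=1$ or $n$ accordingly. It suffices to prove (16), since both sides of (14) then equal its first term. Put $z=\zeta^{(i)}$ and
$$g(x,z)=\frac{[k-x^{(i)}-z]\,[x_j+\eta_j-r-\zeta_j]}{[a_i-x^{(i)}]},$$
where $\zeta_j$ is regarded as a function of $z$. By (9), the summand in (15) is $\omega(\beta)\,g(x,z)\,g^*(\xi,z)\,Q_\beta$, where
$$Q_\beta=H_\beta^i(x)\,H_\beta^{*i}(\xi)\prod_{l\ne j}[x_l+\eta_l-r-\zeta_l][\xi_l+\eta^*_l-r-\zeta_l].$$
By Theorem 3.3, $Q_\beta$ is $s_i$-invariant in each of $x$, $\xi$ and $\beta$. By Proposition 3.4, it is regular for $\xi$ on the $a^*$-grid.

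Put
$$(y_+,y_-)=\begin{cases}(-r,\ a+b-r),&i=n,\\ (k+c-q/2,\ k+d-q/2),&i=0.\end{cases}$$
By the definition of $\omega$, the quantity $\omega(\beta)[2z][z-y_+][z-y_-]$ is the same for $\beta$ and $s_i\beta$. We also have
$$k+k^*=a+a^*-2r,\qquad\eta_j+\eta_j^*=b+2r-a^*.$$
Hence the four zeros of $g(x,z)g^*(\xi,z)$ in $z$ have sum
$$\begin{aligned}k+k^*+\eta_n+\eta_n^*-2r&=a+b-2r&&(i=n),\\ k+k^*-\eta_1-\eta_1^*+2r&=2a+c+d-q-2r&&(i=0).\end{aligned}$$
In both cases this is $y_++y_-$, so (2) applies. It shows that a pair $\{\beta,s_i\beta\}$ contributes a combination of
$$g(x,y_+)g^*(\xi,y_+)Q_\beta\qquad\text{and}\qquad g(x,y_-)g^*(\xi,y_-)Q_\beta,$$
with coefficients independent of $x$, $\xi$ and $\eta$. A fixed index $\beta=s_n\beta$ has $z=y_+$, so its term already has this form.

Finally, direct substitution gives
$$g(x,y_\pm)=\theta_0^\pm\quad(i=0),\qquad\qquad g(x,y_+)=\theta_n^+,\quad g(x,y_-)=-\frac{\theta_n^-}{[a\pm x_n]}\quad(i=n).$$
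The same formulas hold for $g^*$, since $y_+$ and $y_-$ are fixed by $*$. The even denominator $[a\pm x_n]$ occurs only when $\beta_n\ne0$, and then it divides $H^n_\beta$ by Proposition 3.4. This proves (16), with the stated properties of $K_\alpha^\pm$. □

5.2. THEOREM. *For all $\alpha,\beta\in\mathbb Z^n$,*
$$\mathcal E_\alpha(\overline\beta(a);\eta)=\mathcal E^*_\beta(\overline\alpha(a^*);\eta^*).$$
*In particular, we have the evaluation formula*
$$\mathcal E_\alpha(\overline0(a);\eta)=\Theta_{\eta^*}(\overline\alpha(a^*))\prod_j[\eta_j-a].\tag{17}$$

*Proof.* By (15), Theorem 3.5(a) and the equality $\omega^*=\omega$, both sides equal
$$\sum_\gamma\omega(\gamma)\,\mathcal G_\gamma(\overline\beta(a);\eta)\,\mathcal G_\gamma^*(\overline\alpha(a^*);\eta^*).$$
Formula (17) is the case $\beta=0$. □

## 6. Symmetrization

In this section and the next, $\mathsf c_i$ is as in Lemma 4.1.

*Definition.* For $f\in\mathcal R(\eta)$ put $\operatorname{Sym}f=\sum_{w\in W_0}w(C\,\Theta_{\eta'}f)$, where
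$$C(x)=\prod_{i<j}\frac{[t-x_i\pm x_j]}{[-x_i\pm x_j]}\prod_j\frac{[a-x_j][b-x_j]}{[-2x_j]}.$$

The product $C\mathsf c_i$ is $s_i$-invariant for $1\le i\le n$. Each term of $\operatorname{Sym}f$ is $L^n$-periodic, and the simple poles of $C$ cancel in the sum. So $\Pi_m\operatorname{Sym}f$ is entire for $f\in\mathcal R_m(\eta)$.

Let $\mu$ be a partition. If $w$ is not the shortest element taking $\mu$ to $w\mu$, then it makes negative a simple root orthogonal to $\mu$. The corresponding factor of $C(w\overline\mu(a))$ vanishes. Therefore
$$(\operatorname{Sym}f)(\overline\mu(a))=\sum_{\beta\in W_0\mu}(C\,\Theta_{\eta'}f)(\overline\beta(a)).\tag{18}$$
In particular, the entire periodic function $\operatorname{Sym}\Theta_\eta$ is the constant
$$Z=C(\overline0(a))\prod_j[\eta_j-a][b-\eta_j].$$

6.1. THEOREM. *There are functions $\mathcal P_\lambda(x)$, indexed by partitions and independent of $\eta$, such that $\mathcal P_\lambda(\overline0(a))=1$ and*
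$$\operatorname{Sym}\mathcal E_\alpha=Z\,\Theta_{\eta^*}(\xi)\,\mathcal P_{\alpha^+}.$$

*Proof.* Put $J_\alpha(\eta)=\operatorname{Sym}\mathcal E_\alpha$. Let $0<i<n$ and $h=\eta_i-\eta_{i+1}$. Multiply (14) by $C\,\Theta_{s_i\eta'}$ and sum over $W_0$. By Lemma 4.1 and (13) we get
$$\phi(h,t)\,J_\alpha(\eta)=R_i^\xi(h)\,J_\alpha(s_i\eta).\tag{19}$$

Next use (16) with $i=n$. The factor of $\Theta_{\eta'}$ involving $x_n$ is $\theta_n'^{\,+}$, so Lemma 4.1 gives
$$J_\alpha=\theta_n^{*+}(\xi)\operatorname{Sym}(\theta_n^+K_\alpha^+).\tag{20}$$
If $\eta_n=a$ or $b$, then $\theta_n^+\theta_n'^{\,+}/\mathsf c_n=[2x_n]$ is odd, and so every $J_\alpha$ vanishes. By (19) and downward induction on $j$, every $J_\alpha$ vanishes when any $\eta_j$ equals $a$ or $b$.

By (15), $J_\alpha$ is entire in $\eta_j$, and each of its terms is
$$\sim[\eta_j-a][\eta_j-b][\xi_j+\eta_j^*+(n-j)t].$$
Hence $J_\alpha=Z\,\Theta_{\eta^*}(\xi)P_\alpha$ with $P_\alpha$ independent of $\eta$.

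Substituting in (19) and using (13) gives $P_{s_i\alpha}=P_\alpha$ for $0<i<n$. Formula (20) gives the same for $i=n$. The normalization follows from (17) and (18). □

6.2. COROLLARY. *For partitions $\lambda,\mu$ we have $\mathcal P_\lambda(\overline\mu(a))=\mathcal P^*_\mu(\overline\lambda(a^*))$. Moreover,*
$$Z^*\,\Theta_\eta\,\mathcal P_\lambda=\sum_{\alpha\in W_0\lambda}(C^*\Theta_{\eta^{*\prime}})(\overline\alpha(a^*))\,\mathcal E_\alpha.\tag{21}$$

*Proof.* Let $f$ be the right side of (21). By Theorem 5.2, and by the starred forms of (18) and Theorem 6.1,
$$f(\overline\beta(a))=Z^*\,\Theta_\eta(\overline\beta(a))\,\mathcal P^*_{\beta^+}(\overline\lambda(a^*)).$$
By (18), it follows that $(\operatorname{Sym}f)(\overline\mu(a))=ZZ^*\mathcal P_\mu^*(\overline\lambda(a^*))$.

On the other hand, applying Theorem 6.1 to each term of $f$ gives $\operatorname{Sym}f=ZZ^*\mathcal P_\lambda$. This proves the first assertion. It also shows that (21) holds on the $a$-grid, and hence everywhere by Corollary 3.6. □

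## 7. Biorthogonality

For $f\in\mathcal R(\eta)$ and $g\in\mathcal R'(\eta')$ put
$$\langle f,g\rangle=\int fg\,\Delta,\qquad\Delta=C\Delta^+.$$
Under (6), the integrand is $\mathbb Z^n$-periodic. It is holomorphic for $0\le\operatorname{Im}x_1\le\operatorname{Im}q$ with the other variables real, since the poles of $C$, $f$ and $g$ there are cancelled by zeros of $\Delta^+$. Consequently, a sum of such integrands which is odd under some $s_i$, $0\le i\le n$, has integral zero.

The function $\Delta\mathsf c_i$ is $s_i$-invariant for every $i$. Only $i=0$ needs an argument. The product $\Gamma(y\pm x_1)[y-x_1]$ is $e(x_1/2)$ times an $s_0$-invariant function. So, up to invariant factors:

- the terms coupling $x_1$ to the other variables contribute $1$;
- the parameters $a,b,c,d,u$ contribute $e(5x_1/2)$;
- the parameter $v$ contributes $e(-x_1/2)$, because of the shift by $\tau$;
- the denominator $\Gamma(\pm2x_1)[-2x_1][q-2x_1]$ contributes $e(-2x_1)$.

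The product of these contributions is $1$, as required.

Let $\nu$ be the weight associated in 2.3 to the lists $(a,b)$ and $(c,d,u,v)$.

7.1. THEOREM. *For all $\alpha,\beta\in\mathbb Z^n$,*
$$\langle\mathcal E_\alpha,\mathcal E'_\beta\rangle=\delta_{\alpha\beta}\,\frac{\langle\mathcal E_0,\mathcal E_0'\rangle}{\nu^*(\alpha)}.$$

*Proof.* We begin with $\beta=0$. By Theorem 6.1,
$$\langle\mathcal E_\alpha,\Theta_{\eta'}\rangle=Z\,\Theta_{\eta^*}(\xi)\,I_\alpha,\qquad I_\alpha=|W_0|^{-1}\int\mathcal P_{\alpha^+}\Delta^+.$$
The number $I_\alpha$ is independent of $\eta$ and $W_0$-invariant in $\alpha$.

Specialize $\eta_1'=-d-(n-1)t$, keeping the other $\eta_j$ generic. Then $Z\,\Theta_{\eta^*}(\xi)\ne0$. The factor of $\Theta_{\eta'}$ involving $x_1$ becomes $[x_1-d]=\theta_0'^{\,-}$. By Lemma 4.1, the first term of (16) for $i=0$ therefore integrates to zero. Thus
$$Z\,\Theta_{\eta^*}(\xi)\,I_\alpha=\theta_0^{*-}(\xi)\,\ell_\alpha,\qquad\text{where }\ell_\alpha=\ell_{s_0\alpha}.$$
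For this value of $\eta_1$,
$$\theta_0^{*-}(\xi)=\frac{[\xi_1-d^*]\,[\xi_1-q-a^*-(n-1)t]}{[\xi_1+u^*-q]}.$$
This vanishes for $\alpha=s_00$, so $I_{s_00}=0$. It is nonzero when $\alpha_1\ge0$, so in that case $I_\alpha=0$ implies $I_{s_0\alpha}=0$. Every chain from $0$ begins with $s_00$, and hence $I_\alpha=0$ for all $\alpha\ne0$. This proves the case $\beta=0$. It also shows that $\langle\mathcal E_0,\mathcal E_0'\rangle$ is symmetric in $\eta$.

Now put $N(\alpha,\beta;\eta)=\langle\mathcal E_\alpha(\cdot\,;\eta),\mathcal E'_\beta(\cdot\,;\eta')\rangle$. By (14), its primed form and Lemma 4.1,
$$T_i^*(\sigma_i\eta^*)\,N(\alpha,\beta;\sigma_i\eta)=T_i^{*\prime}(\eta^{*\prime})\,N(\alpha,\beta;\eta),\tag{22}$$
where the left operator acts on $\alpha$ and the right one on $\beta$. These relations determine $N$ from its values at $\beta=0$.

By the starred Lemma 4.1, the two operators in (22) are adjoint for the weight $\nu^*$. This says exactly that $\delta_{\alpha\beta}/\nu^*(\alpha)$ satisfies (22). So does its product with any symmetric function of $\eta$, and the theorem follows. □

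The constant $\langle\mathcal E_0,\mathcal E_0'\rangle$ is $|W_0|^{-1}Z\prod_j[\eta_j^*-a^*][b^*-\eta_j^*]$ times the elliptic Selberg integral $\int\Delta^+$, which is evaluated in [R1].

7.2. COROLLARY. *We have $\mathcal P_\lambda=\widetilde R_\lambda$. Thus the first assertion of Corollary 6.2 is Rains' duality.*

*Proof.* For a partition $\mu$ we have $\overline\mu(r-k)_j=u-q\mu_j+(j-1)t$. So (21), (15) and Theorem 3.5(b) show that $\mathcal P_\lambda\in\mathcal S_\lambda$. The $\mathcal P_\lambda$ are nonzero, and by (21) they are linearly independent. Hence $\mathcal P=U\widetilde R$ and $\mathcal P'=U'\widetilde R'$, with $U$ and $U'$ invertible and lower triangular.

By (21) and Theorem 7.1, for $\lambda\neq\mu$ we have
$$0=\langle\Theta_\eta\mathcal P_\lambda,\Theta_{\eta'}\mathcal P'_\mu\rangle=|W_0|^{-1}Z\int\mathcal P_\lambda\mathcal P_\mu'\Delta^+.$$
So $UDU'^{\mathsf T}$ is diagonal, where $D$ is the invertible diagonal Gram matrix of Rains' functions. This forces $U$ to be diagonal. The normalization at $\overline0(a)$ then gives $U=1$. □

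## 8. The Koornwinder limit

We recall what we need from [S1], writing its operators and Hecke parameters in boldface. They act on Laurent polynomials in $X_j=e(x_j)$, and the parameters $q,t,a,b,c,d$ of [S1] are the exponentials of ours. We choose square roots so that $(\mathbf t_0\mathbf t_n)^{1/2}=e(a^*)$. Then the two meanings of $*$ agree on parameters.

The polynomial $E_\alpha$ spans the joint eigenspace on which $\mathbf Y_j^{-1}$ acts by $e(\xi_j)$. The anti-involution $*$ sends $\mathbf X_j$ to $\mathbf Y_j^{-1}$, and it fixes the elements
$$\mathbf h_0=\mathbf U_0=e(-q/2)\,\mathbf T_0^{-1}\mathbf X_1,\qquad\mathbf h_i=\mathbf T_i\quad(1\le i\le n).$$

We take three limits in succession:

1. $\operatorname{Im}\tau\to+\infty$;
2. $\operatorname{Im}\eta_j\to+\infty$, with the differences $\eta_i-\eta_j$ fixed;
3. $\operatorname{Im}u\to-\infty$, with $u+v$ fixed.

8.1. THEOREM. *Under these limits,*
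$$\frac{\mathcal E_\alpha(x;\eta)}{\Theta_\eta(x)\,\Theta_{\eta^*}(\xi)}\longrightarrow\frac{E_\alpha(X)}{E_\alpha(e(\overline0(a)))},$$
*and Theorem 5.2 becomes the nonsymmetric duality of* [S1, Theorem 7.4].

*Proof.* The first limit replaces $[z]$ by $e(-z/2)-e(z/2)$. In the second, $\eta$ and $\eta^*$ move in opposite directions. So $[x_j+\eta_j-r-\zeta_j][\xi_j+\eta_j^*-r-\zeta_j]$ is asymptotic to $-e((\xi_j-x_j+\eta_j^*-\eta_j)/2)$, which does not depend on $\zeta$. By (15), the quotient in the theorem tends to
$$F_\alpha(x)=\sum_\beta\omega(\beta)\,G_\beta(x)\,G_\beta^*(\xi).\tag{23}$$
Theorem 5.2 becomes $F_\alpha(\overline\beta(a))=F_\beta^*(\overline\alpha(a^*))$, and in particular $F_\alpha(\overline0(a))=1$. The third limit is self-dual, so it remains to identify the limit of $F_\alpha$.

We pass to the limit in (14). Let $0<i<n$. The product over $j$ of the exponentials above is symmetric in each of $x$, $\xi$ and $\eta$, so it cancels from (14). At $p=0$ we have
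$$R_i(h)=\phi(t,x_i-x_{i+1})(s_i-1)+\phi(t,h),$$
which is an affine function of $\mathbf T_i$ with self-dual coefficients.

For $i=0,n$, divide $\theta_i^+$ and $\theta_i^-$ by the corresponding factor of $\Theta_\eta$. After rescaling by constants, the resulting pairs tend to
$$\big(1-e(c)X_1^{-1},\ \ 1-e(d)X_1^{-1}\big)\qquad\text{and}\qquad\big(1,\ \ X_n^{-1}(1-e(a)X_n)(1-e(b)X_n)\big).$$
By formula (13) of [S1], these are eigenfunctions of $\mathbf h_0$ and $\mathbf h_n$, with the self-dual eigenvalues $(-\mathbf u_0^{-1/2},\mathbf u_0^{1/2})$ and $(\mathbf t_n^{1/2},-\mathbf t_n^{-1/2})$. So $\Theta_\eta^{-1}T_i\Theta_\eta$ tends to a spectral projection of $\mathbf h_i$, and likewise on the starred side.

Write $\mathbf h_i=\mathbf A_i(X)+\mathbf B_i(X)s_i$, and note that $\mathbf B_i^*(e(\xi))\ne0$ when $s_i\alpha\ne\alpha$. By induction, the $F_\alpha$ converge to Laurent polynomials $F^\infty_\alpha$ satisfying
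$$\mathbf B_i^*(e(\xi))\,F^\infty_{s_i\alpha}=\big(\mathbf h_i-\mathbf A_i^*(e(\xi))\big)F^\infty_\alpha.\tag{24}$$

For a Laurent polynomial $f$ we have
$$\mathbf h_if(\mathbf X)-(s_if)(\mathbf X)\mathbf h_i=\big(\mathbf A_i\cdot(f-s_if)\big)(\mathbf X).$$
Apply $*$ to this identity and let the result act on $E_\alpha$. This shows that $(\mathbf h_i-\mathbf A_i^*(e(\xi)))E_\alpha$ lies in the eigenspace on which $\mathbf Y^{-1}$ acts by $e(s_i\xi)$. By (24) and induction, $F_\alpha^\infty$ is therefore a multiple of $E_\alpha$. Its value at $\overline0(a)$ is $1$. □

8.2. COROLLARY. *There are Laurent polynomials $g_\beta$, depending only on $e(q),e(t),e(a)$, and constants $\kappa_\beta$ independent of $\alpha$, such that*
$$\frac{E_\alpha(X)}{E_\alpha(e(\overline0(a)))}=\sum_{\beta\le\alpha,\ \beta^+\subset\alpha^+}\kappa_\beta\,g_\beta(X)\,g_\beta^*(e(\overline\alpha(a^*))).$$
*The value $g_\beta(e(\overline\gamma(a)))$ vanishes unless $\beta\le\gamma$ and $\beta^+\subset\gamma^+$, and it is nonzero for $\gamma=\beta$.*

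*Proof.* Put $p=0$, and let $s_i\beta>\beta$. In the third limit, a scalar multiple of $S_i(\overline\beta(r))$ tends to $1-e(\overline\beta(a)_1)X_1^{-1}$ if $i=0$, and to $X_n-e(\overline\beta(a)_n)$ if $i=n$. For the other $i$, it tends to an affine function of $\mathbf T_i$. So a scalar multiple of $G_\beta$ tends to a Laurent polynomial $g_\beta$, which inherits the vanishing in Theorem 3.5(a).

We show by induction along these steps that the diagonal values remain nonzero. For $i=0$, the limit of Theorem 3.3 says that $g_\beta$ is $s_0$-invariant. For $i=n$, it says that $(X_n-e(a))g_\beta$ is $s_n$-invariant. In both cases $g_\beta$ is nonzero at $\overline{s_i\beta}(a)$, and so is the new linear factor.

For $0<i<n$, the scalar in the second relation of (5) has a nonzero limit. So $g_\beta$ is a combination of $g_{s_i\beta}$ and $s_ig_{s_i\beta}$, with coefficients regular on the grid. Evaluating at $\overline\beta(a)$, where $g_{s_i\beta}$ vanishes, gives the claim.

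Finally, rewrite (23) in terms of the rescaled $G_\beta$ and $G_\beta^*$, and put $x=\overline\alpha(a)$. Theorem 8.1 and induction on $\alpha$ show that the coefficients converge. Their limits are the $\kappa_\beta$. □
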